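\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}

\title[A short proof of ALR in elastostatics]{A Short Proof of Anomalous Localized Resonance for the Elastostatic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu proved that a planar elastic structure with a plasmonic shell of outer radius $R$ and an arbitrary core in the unit disk resonates for suitable sources inside the radius $R^{3/2}$. They also proved that, when the core is the unit disk, a class of sources outside that radius does not resonate. We give a short, self-contained proof of both assertions. It rests on two elementary inequalities for a self-adjoint operator and one identity for the perfect plasmon waves. The same tools show that the sources in the second assertion are non-resonant at every distance from the shell.
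\end{abstract}

\maketitle

\section{Introduction}

A shell of material with negative parameters can dissipate an unbounded amount of energy as its loss tends to zero, and whether it does so depends on where the source is placed. This effect is known as anomalous localized resonance (ALR). Its history and its relation to cloaking are reviewed in \cite{MM}.

Two methods developed for the Laplace equation have been carried over to elasticity. The spectral method of Ammari et al.\ \cite{ACKLM} expands the solution in eigenfunctions of the Neumann--Poincar\'e operator. It was applied to elastic disks and ellipses in \cite{AJKKY}, and to concentric disks in \cite{AKKY}, where it requires a perturbation analysis of a sequence of $4\times4$ matrices. The variational method of Kohn et al.\ \cite{KLSW} bounds the energy through a pair of constrained optimization problems, and it allows non-circular cores. Li and Liu \cite{LL} used it for the planar Lam\'e system; see \cite{LL3} for three dimensions and \cite{LLZ} for finite frequencies. Our purpose is to give a simpler proof of the main result of \cite{LL}, which consists of Theorems 3.2 and 3.3 there. (We use the numbering of the arXiv version.) We begin with the setting.

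Let $\mu>0$ and $\lambda+\mu>0$, and put
\[
\alpha:=\frac{\lambda+\mu}{\lambda+3\mu}\in(0,1).
\]
Write $B_\rho=\{|x|<\rho\}$ and $D_\rho=\{|x|>\rho\}$ for a disk in $\R^2$ and its exterior. The core is a measurable set $\Sigma\subset B_R$, and the structure is described by
\[
A(x)=\begin{cases}-\alpha,& x\in B_R\setminus\Sigma,\\ +1,&\text{otherwise.}\end{cases}
\]
For a loss parameter $\delta>0$, the displacement $u_\delta:\R^2\to\mathbb{C}^2$ is the finite-energy weak solution of
\begin{equation}\label{eq:lame}
\nabla\cdot\Big[(A+\ii\delta)\big(\lambda(\nabla\cdot u_\delta)I+2\mu\nabla^su_\delta\big)\Big]=f\quad\text{in }\R^2,
\end{equation}
where $\nabla^s$ is the symmetric gradient. It is unique up to an additive constant, which is fixed by decay at infinity and plays no role below. As in \cite{LL}, the force is carried by a circle of radius $q>R$:
\begin{equation}\label{eq:force}
f=F\,\mathcal{H}^1\lfloor\partial B_q,\qquad F\in L^2(\partial B_q;\R^2),\qquad\int_{\partial B_q}F\,ds=0.
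\end{equation}
The dissipated energy is
\[
E_\delta:=\frac\delta2\int_{\R^2}\big(\lambda|\nabla\cdot u_\delta|^2+2\mu|\nabla^su_\delta|^2\big).
\]

\begin{defn}
The configuration is \emph{resonant} if $E_\delta\to\infty$ as $\delta\to0$, and \emph{non-resonant} if $E_\delta$ stays bounded as $\delta\to0$.
\end{defn}

The two parts of the result of Li and Liu are contained in Theorems \ref{thm:res} and \ref{thm:nonres} below. Our treatment compares with theirs as follows.
\begin{enumerate}
\item The primal and dual variational principles are replaced by Lemma \ref{lem:bounds}, whose proof takes a few lines. No constraints have to be met, so no correctors are constructed.
\item We use the same plasmon waves, but we verify both families at once in Lemma \ref{lem:wave}, without computing any traction. The same lemma gives their norms and the field generated by each mode of the source.
\item In \cite{LL}, non-resonance is proved by splitting the source at a $\delta$-dependent frequency and building separate trial fields for the two parts. Here it follows from the identity \eqref{eq:key} and the triangle inequality.
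\item The conclusions are somewhat stronger. The core need only be measurable, and in the non-resonant case $E_\delta\to0$. A short additional argument removes the restriction $q>R^{3/2}$ in that case.
\end{enumerate}

Section \ref{sec:energy} contains the energy bounds, and Section \ref{sec:alr} the resonance and non-resonance theorems. Section \ref{sec:radius}, which is not needed for these proofs, examines the role of the radius $R^{3/2}$.

\section{Energy bounds for the elastostatic system}\label{sec:energy}

In this section we write \eqref{eq:lame} as an operator equation and estimate its solution.

\subsection{Preliminaries}

For real fields $u,v$ and a measurable set $D$, let
\[
(u,v)_D:=\int_D\big(\lambda(\nabla\cdot u)(\nabla\cdot v)+2\mu\nabla^su:\nabla^sv\big),\qquad\|u\|_D^2:=(u,u)_D.
\]
This form is nonnegative. We extend it sesquilinearly to complex fields, and omit $D$ when $D=\R^2$.

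Let $\cS$ be the space of fields in $H^1_{\rm loc}(\R^2)^2$ with square-integrable gradient, modulo constants. It is standard that smooth compactly supported fields are dense in $\cS$ for the norm $\|\nabla u\|_{L^2}$. Integration by parts therefore gives $\|u\|^2=\mu\|\nabla u\|_{L^2}^2+(\lambda+\mu)\|\nabla\cdot u\|_{L^2}^2$, so $(\cdot,\cdot)$ makes $\cS$ a Hilbert space. An identity that is tested against $v\in\cS$ needs to be checked only for real $v$.

Define a bounded self-adjoint operator $M$ on $\cS$ and a real field $U\in\cS$ by
\begin{equation}\label{eq:M}
(Mu,v)=(u,v)-(1+\alpha)(u,v)_{B_R\setminus\Sigma},\qquad (U,v)=\int_{\partial B_q}F\cdot v\,ds
\end{equation}
for all real $v\in\cS$. By the trace and Poincar\'e inequalities, $U$ exists and depends continuously on $F$. The operator $M$ is an elastic variant of the Poincar\'e variational operator \cite{KPS,BDTZ}; we use only its definition. The weak form of \eqref{eq:lame} is
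\[
(M+\ii\delta)u_\delta=-U.
\]
Since $M$ is self-adjoint, $M+\ii\delta$ is invertible and
\begin{equation}\label{eq:pyth}
\|(M\pm\ii\delta)v\|^2=\|Mv\|^2+\delta^2\|v\|^2.
\end{equation}
Thus
\[
E_\delta=N_\delta(U)^2,\qquad\text{where}\quad N_\delta(w):=\sqrt{\delta/2}\,\|(M+\ii\delta)^{-1}w\|
\]
is a continuous norm on $\cS$.

\subsection{Lower and upper bounds}

\begin{lem}\label{lem:bounds}
For every nonzero $v\in\cS$,
\begin{align}
E_\delta&\ge\frac{\delta\,|(U,v)|^2}{2\big(\|Mv\|^2+\delta^2\|v\|^2\big)},\label{eq:lower}\\
N_\delta(Mv)^2&\le\tfrac12\min\big\{\delta\|v\|^2,\ \|v\|\,\|Mv\|\big\}.\label{eq:upper}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:lower}, apply the Cauchy--Schwarz inequality and \eqref{eq:pyth} to $(U,v)=-(u_\delta,(M-\ii\delta)v)$. For \eqref{eq:upper}, let
\[
w=M(M+\ii\delta)^{-1}v=(M+\ii\delta)^{-1}Mv.
\]
By \eqref{eq:pyth}, the first expression gives $\|w\|\le\|v\|$ and the second gives $\delta\|w\|\le\|Mv\|$. Since $N_\delta(Mv)^2=\frac\delta2\|w\|^2$, the claim follows.
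\end{proof}

\begin{rem}
The bounds \eqref{eq:lower} and \eqref{eq:upper} can also be deduced from the dual and primal principles of \cite{KLSW,LL}, respectively. The first will give resonance and the second non-resonance.
\end{rem}

\section{Anomalous localized resonance for the elastostatic system}\label{sec:alr}

We use the classical complex notation of plane elasticity \cite{Mus}, with an imaginary unit $\jj$ that is kept distinct from the unit $\ii$ in \eqref{eq:lame}. A point is written $z=x_1+\jj x_2=re^{\jj\theta}$ and a \emph{real} vector field is written $u=u_1+\jj u_2$. Bars and real parts refer to $\jj$, so that $a\cdot b=\re(a\bar b)$. The sources considered in \cite{LL} are those of the form \eqref{eq:force} with
\begin{equation}\label{eq:source}
F=\sum_{k\ge1}\big(\beta_ke^{\jj k\theta}+\gamma_ke^{-\jj k\theta}\big),\qquad(\beta_k),(\gamma_k)\in\ell^2(\mathbb{N};\R).
\end{equation}
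For such a source we set
\[
d_k:=\gamma_k+k\alpha\Big(1-\frac{R^2}{q^2}\Big)\beta_{k+2},\qquad k\ge1.
\]
The letter $C$ denotes positive constants independent of $k$ and $\delta$.

\subsection{Perfect plasmon elastic waves}

Let $\rho>0$ and let $n\ne0,-1$ be an integer. Put $G=B_\rho$ if $n>0$ and $G=D_\rho$ if $n<0$, and define
\begin{equation}\label{eq:psi}
\psi_{n,\rho}:=\begin{cases}
\bar z^{\,n}&\text{in }G,\\
\rho^{2n}\big(z^{-n}+n\alpha(|z|^2-\rho^2)\,\bar z^{\,-n-2}\big)&\text{outside }G.
\end{cases}
\end{equation}
This field is continuous and piecewise smooth, with gradient $O(r^{-2})$ at infinity, so it lies in $\cS$. Up to normalization, the two signs of $n$ give the two families of waves in \cite[Section 3.1]{LL}. They also occur as single layer potentials in \cite{AJKKY}.

\begin{lem}\label{lem:wave}
Let $m:=2\mu(1+\alpha)$. For every real $v\in\cS$,
\begin{equation}\label{eq:wave}
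(\psi_{n,\rho},v)=(1+\alpha)(\psi_{n,\rho},v)_G=m|n|\rho^{n-1}\int_{\partial B_\rho}e^{-\jj n\theta}\cdot v\,ds.
\end{equation}
In particular, $\|\psi_{n,\rho}\|^2=2\pi m|n|\rho^{2n}$.
\end{lem}

\begin{proof}
By density we may take $v$ smooth and compactly supported. Let $\partial=\frac12(\partial_1-\jj\partial_2)$ and $\db=\frac12(\partial_1+\jj\partial_2)$. For a real field $u\in\cS$ we have $2\re\partial u=\nabla\cdot u$ and $2\db u=(\partial_1u_1-\partial_2u_2)+\jj(\partial_1u_2+\partial_2u_1)$. Hence
\begin{equation}\label{eq:form}
(u,v)_D=4\int_D\big((\lambda+\mu)\re\partial u\,\re\partial v+\mu\,\db u\cdot\db v\big).
\end{equation}
Integration by parts and $4\partial\db=\Delta$ give
\begin{equation}\label{eq:parts}
4\int_{\R^2}\partial u\cdot\partial v=4\int_{\R^2}\db u\cdot\db v=\int_{\R^2}\nabla u:\nabla v.
\end{equation}

Write $\psi=\psi_{n,\rho}$, and let
\[
h=\rho^n\min\{r/\rho,\rho/r\}^{|n|}e^{-\jj n\theta}
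\]
be the field \eqref{eq:psi} with $\alpha$ replaced by $0$. In $G$ we have $\partial\psi=\partial h=0$. Outside $G$ we have $\partial h=-n\rho^{2n}z^{-n-1}$ and $\partial(\psi-h)=n\alpha\rho^{2n}\bar z^{\,-n-1}$. So $\partial\psi=\partial h-\alpha\overline{\partial h}$ on both sides of the circle. Since $(\lambda+2\mu)(1-\alpha)=\mu(1+\alpha)$, comparing real and imaginary parts yields
\[
(\lambda+\mu)\re\partial\psi+\mu\,\partial\psi=\mu(1+\alpha)\,\partial h.
\]
By \eqref{eq:form} and \eqref{eq:parts}, it follows that
\[
\frac{(\psi,v)}{1+\alpha}=4\mu\int_{\R^2}\partial h\cdot\partial v=4\mu\int_{\R^2}\db h\cdot\db v=\mu\int_{\R^2}\nabla h:\nabla v.
\]
The third expression equals $(\psi,v)_G$, because $\db h=0$ outside $G$, while $h=\psi$ and $\partial\psi=0$ in $G$. The fourth equals $2\mu|n|\rho^{n-1}\int_{\partial B_\rho}e^{-\jj n\theta}\cdot v\,ds$ by Green's formula, because $h$ is harmonic off the circle. This proves \eqref{eq:wave}. Taking $v=\psi$ in \eqref{eq:wave} gives the norm.
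\end{proof}

We record two consequences for $k\ge1$. The first comes from \eqref{eq:M} and \eqref{eq:wave}, and the second from integrating \eqref{eq:psi} against \eqref{eq:source} over $\partial B_q$:
\begin{equation}\label{eq:test}
(M\psi_{k,R},v)=(1+\alpha)(\psi_{k,R},v)_\Sigma,\qquad(U,\psi_{k,R})=2\pi q\,(R^2/q)^k\,d_k.
\end{equation}

\subsection{Resonance with no core}

\begin{thm}\label{thm:nocore}
Let $\Sigma=\emptyset$ and $q>R$. If the source \eqref{eq:source} has $d_k\ne0$ for some $k$, then the configuration is resonant.
\end{thm}

\begin{proof}
By \eqref{eq:test}, $M\psi_{k,R}=0$ and $(U,\psi_{k,R})\ne0$. So \eqref{eq:lower} bounds $E_\delta$ below by a positive multiple of $1/\delta$.
\end{proof}

\begin{rem}
In \cite[Theorem 3.1]{LL} the hypothesis is $\gamma_k\ne0$, which agrees with ours when $\beta_{k+2}=0$. Remark \ref{rem:nocore} shows that the term $\beta_{k+2}$ cannot be omitted in general.
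\end{rem}

\subsection{ALR with a core of an arbitrary shape}

\begin{thm}\label{thm:res}
Let $R>1$, let $\Sigma\subset B_1$ be measurable, and let $R<q<R^{3/2}$. The configuration is resonant for every source \eqref{eq:source} such that
\[
\frac{d_k^2}{k}\Big(\frac{R^3}{q^2}\Big)^k\to\infty\quad\text{as }k\to\infty.
\]
In particular, it is resonant for $\beta_k=0$, $\gamma_k=1/k$.
\end{thm}

\begin{proof}
Since $\psi_{k,R}=\psi_{k,1}$ in $B_1$, the first identity in \eqref{eq:test} gives
\[
\|M\psi_{k,R}\|^2\le4\|\psi_{k,1}\|_\Sigma^2\le8\pi mk.
\]
Hence \eqref{eq:lower} with $v=\psi_{k,R}$ yields, for every $k\ge1$,
\[
E_\delta\ge\frac{\pi q^2}{m}\cdot\frac{\delta R^k}{4+(\delta R^k)^2}\cdot\frac{d_k^2}{k}\Big(\frac{R^3}{q^2}\Big)^k.
\]
For $\delta<1$ choose $k$ with $1<\delta R^k\le R$, as in \cite{KLSW,LL}. The middle factor is then at least $1/(4+R^2)$, and $k\to\infty$ as $\delta\to0$. Therefore $E_\delta\to\infty$.
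\end{proof}

\subsection{Non-resonance in the radial case}

The condition on the source in the next theorem is that of \cite[Theorem 3.3]{LL}, with the denominators cleared.

\begin{thm}\label{thm:nonres}
Let $R>1$ and $\Sigma=B_1$. Suppose that the source \eqref{eq:source} satisfies
\begin{equation}\label{eq:compat}
\beta_1=\beta_2=0\qquad\text{and}\qquad d_k=0\quad\text{for all }k\ge1.
\end{equation}
If $q>R^{3/2}$, then $E_\delta\to0$ as $\delta\to0$. In particular, the configuration is non-resonant.
\end{thm}

\begin{proof}
Let $k\ge3$. Since $\Sigma=B_1$, the definition of $M$ reads
\begin{equation}\label{eq:Mrad}
(Mu,v)=(u,v)-(1+\alpha)(u,v)_{D_1}+(1+\alpha)(u,v)_{D_R}.
\end{equation}
Take $u=\psi_{-k,1}$, which equals $\psi_{-k,R}$ in $D_R$. By \eqref{eq:wave}, the first two terms cancel and the last is $(\psi_{-k,R},v)$. Thus
\begin{equation}\label{eq:key}
M\psi_{-k,1}=\psi_{-k,R}.
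\end{equation}

Next we expand $U$. By \eqref{eq:wave} with $\rho=q$, we have $U=\sum_{k\ge3}U_k$ in $\cS$, where
\[
U_k=\frac{\beta_kq^{k+1}}{mk}\,\psi_{-k,q}+\frac{\gamma_{k-2}\,q^{3-k}}{m(k-2)}\,\psi_{k-2,q}.
\]
As $d_{k-2}=0$, the second coefficient equals $-\alpha(q^2-R^2)\beta_kq^{1-k}/m$. So in $B_R$,
\begin{equation}\label{eq:Uk}
U_k=\frac{\beta_kq^{1-k}}{mk}\big(z^k-k\alpha(|z|^2-R^2)\bar z^{\,k-2}\big)=b_k\psi_{-k,R},\qquad b_k:=\frac{q\beta_k}{mk}\Big(\frac{R^2}{q}\Big)^k.
\end{equation}
The series $\sum b_k\psi_{-k,R}$ converges in $\cS$, since its terms have norm at most $C(R/q)^k$. By \eqref{eq:Uk}, the field $W:=U-\sum b_k\psi_{-k,R}$ has zero gradient in $B_R$, so $W=MW$. The triangle inequality now gives
\begin{equation}\label{eq:sum}
\sqrt{E_\delta}\le N_\delta(MW)+\sum_{k\ge3}|b_k|\,N_\delta(\psi_{-k,R}).
\end{equation}
By \eqref{eq:key} and the first bound in \eqref{eq:upper}, every term on the right tends to $0$ with $\delta$. By \eqref{eq:key} and the second bound,
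\[
|b_k|\,N_\delta(\psi_{-k,R})\le|b_k|\,\|\psi_{-k,1}\|^{1/2}\|\psi_{-k,R}\|^{1/2}\le C\Big(\frac{R^{3/2}}{q}\Big)^k.
\]
This is summable for $q>R^{3/2}$, and dominated convergence gives $E_\delta\to0$.
\end{proof}

\begin{rem}
The identity \eqref{eq:key} expresses the matching of two waves across the shell. The same matching underlies the low-frequency trial fields of \cite{LL}.
\end{rem}

\section{Is $R^{3/2}$ a sharp threshold?}\label{sec:radius}

Theorems \ref{thm:res} and \ref{thm:nonres} concern disjoint classes of sources, so they do not show that any one sequence of coefficients changes its behavior at $q=R^{3/2}$. For the concentric core, both ranges of $q$ can in fact be enlarged.

\begin{thm}\label{thm:sharp}
Let $R>1$ and $\Sigma=B_1$.
\begin{enumerate}
\item If the source satisfies \eqref{eq:compat}, then $E_\delta\to0$ for every $q>R$.
\item The source with $\beta_k=0$, $\gamma_k=1/k$ is resonant for every $R<q<R^2$.
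\end{enumerate}
\end{thm}

\begin{proof}
The first equality in \eqref{eq:wave} can be rewritten as
\begin{equation}\label{eq:other}
(1+\alpha)(\psi_{n,\rho},v)_{\R^2\setminus G}=\alpha\,(\psi_{n,\rho},v).
\end{equation}

(1) Let $k\ge3$ and $w=\psi_{-k,R}-(1-\alpha)\psi_{-k,1}$, so that $\|w\|\le Ck^{1/2}$. From \eqref{eq:M}, \eqref{eq:other} and \eqref{eq:key} we get
\[
(Mw,v)=(1+\alpha)(\psi_{-k,R},v)_{B_1}.
\]
By \eqref{eq:psi}, $|\nabla\psi_{-k,R}|\le Ck^2R^{-2k}$ in $B_1$, and hence $\|Mw\|\le Ck^2R^{-2k}$. Moreover, $(1-\alpha)\psi_{-k,R}=M\psi_{-k,R}-Mw$ by \eqref{eq:key}. For $\delta\le1$, the two bounds in \eqref{eq:upper} therefore give
\[
(1-\alpha)N_\delta(\psi_{-k,R})\le\|\psi_{-k,R}\|+\|w\|^{1/2}\|Mw\|^{1/2}\le Ck^{5/4}R^{-k}.
\]
The inequality \eqref{eq:sum} holds for all $q>R$, and its $k$th term is now at most $Ck^{1/4}(R/q)^k$. Dominated convergence applies as before.

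(2) Let $w=\psi_{k,1}-(1-\alpha)\psi_{k,R}$, so that $\|w\|\le Ck^{1/2}R^k$. By \eqref{eq:test} and \eqref{eq:wave}, $M\psi_{k,R}=\psi_{k,1}$. Together with \eqref{eq:Mrad} and \eqref{eq:other}, this gives
\[
(Mw,v)=(1+\alpha)(\psi_{k,1},v)_{D_R}.
\]
Since $|\nabla\psi_{k,1}|\le Ck^2r^{-k-1}$ in $D_R$, we obtain $\|Mw\|\le Ck^{3/2}R^{-k}$. For large $k$ we also have
\[
|(U,w)|=\frac{2\pi q^{1-k}}{k}\,\big|(1-\alpha)R^{2k}-1\big|\ge\frac1{Ck}\Big(\frac{R^2}{q}\Big)^k.
\]
For small $\delta$ choose $k$ with $1<\delta R^{2k}\le R^2$. Then \eqref{eq:lower} with $v=w$ yields $E_\delta\ge C^{-1}k^{-5}(R^2/q)^{2k}$, which tends to infinity as $\delta\to0$.
\end{proof}

\begin{rem}
The phenomenon behind part (2) was found by Ando, Kang, Kim and Yu \cite{AKKY}, who treat dipole-type sources with loss in the shell only. They show that the Neumann--Poincar\'e eigenvalues relevant to the contrast $-\alpha$ approach their limit at the rate $R^{-2k}$, and that the contrasts $-\alpha$ and $-1/\alpha$ have different critical radii.
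\end{rem}

\begin{rem}\label{rem:nocore}
Let $\Sigma=\emptyset$, $\beta_3=1$ and $\gamma_1=-\alpha(1-R^2/q^2)$, with all other coefficients zero. By \eqref{eq:Uk}, which does not involve the core, $U=W+b_3\psi_{-3,R}$ with $W=MW$. By \eqref{eq:other}, $M\psi_{-3,R}=(1-\alpha)\psi_{-3,R}$. So $U$ lies in the range of $M$, and \eqref{eq:upper} gives $E_\delta=O(\delta)$ although $\gamma_1\ne0$. The hypothesis $d_k\ne0$ in Theorem \ref{thm:nocore} thus cannot be replaced by $\gamma_k\ne0$.
\end{rem}

\end{document}
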